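\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\homega}{\widehat{\omega}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Best versus uniform approximation in codimension three]
{Best versus uniform approximation in codimension three:
a spectrum that is not semialgebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For integers $0<m<n$, let $\cS_{m,n}$ be the set of pairs formed by the uniform
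and the ordinary exponent of approximation to a point of $\bR^n$, with
$\bQ$-linearly independent coordinates, by rational subspaces of dimension $m$.
Marnat and Moshchevitin described $\cS_{1,n}$ and $\cS_{n-1,n}$ by polynomial
inequalities. Rivard-Cooke and Roy showed that the expected extension of this
description to other values of $m$ is false, and raised the possibility that such
a spectrum is not even semialgebraic. We prove that this happens for
$\cS_{n-3,n}$ in every sufficiently large dimension $n$. In fact, this set is not
definable in any o-minimal expansion of the real field. The reason is that, near
a point where the ratio of the two exponents is slightly less than $2$, its
boundary departs from an explicit algebraic curve in infinitely many steps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Building on Schmidt's theory of heights of subspaces \cite{Sc1967}, Laurent
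\cite{La2009b} measured how well a point $\uu$ of $\bR^n$ is approximated by
rational subspaces of a given dimension $m$. This leads to an exponent of best
approximation $\omega_{m-1}(\uu)$ and to an exponent of uniform approximation
$\homega_{m-1}(\uu)$. A basic problem is to find all relations among a given
family of these exponents, that is, to compute its spectrum. The classical
answers consist of finitely many polynomial inequalities, so that the spectrum is
a semialgebraic set. This is the case for the four exponents in dimension $n=3$,
by Laurent \cite{La2009a}, and for $(\omega_0,\dots,\omega_{n-2})$ in any
dimension, by Roy \cite{R2016}.

Our subject is the spectrum $\cS_{m,n}$ of $(\homega_{m-1},\omega_{m-1})$. For
$m=1$ and $m=n-1$, it was computed by Marnat and Moshchevitin \cite{MM2020}, who
confirmed a conjecture of Schmidt and Summerer \cite{SS2013b}. In his thesis
\cite{Ri2019}, Rivard-Cooke proposed a semialgebraic description of $\cS_{m,n}$
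for all $m$, and established it for $\cS_{2,4}$. Then Rivard-Cooke and Roy
\cite{RR2025} disproved it by computing two portions of $\cS_{3,5}$. Since these
are bounded by different algebraic curves, they suggested that this spectrum
might fail to be semialgebraic. The question behind their work is whether the
theorem of Marnat and Moshchevitin extends to all intermediate exponents in
\emph{some} algebraic form, however complicated.

We show that it does not: $\cS_{n-3,n}$ is not semialgebraic when $n$ is large.
Spectra that are not semialgebraic were first constructed in \cite{RR2020},
within the abstract framework of \cite{R2017}. They involve $n+1$ exponents
designed for the purpose. The same paper asks whether an example exists that
consists only of the lower and upper exponents attached to a single linear form.
Our result provides one, made of standard exponents.

We rely on parametric geometry of numbers \cite{SS2013a,R2015}, through the
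combinatorial description of $\cS_{m,n}$ given in \cite{RR2025}. Two ideas are
also borrowed from that paper. The selection of indices in
Lemma~\ref{lem:nec} is a variant of Rivard-Cooke's argument for the inequality of
Marnat and Moshchevitin (see \cite[Lemma~7.1]{RR2025}). Keeping the smallest
coordinate fixed for a long time, as we do in Section~\ref{sec:cons}, is the
device of \cite[Proposition~9.2]{RR2025}.

\section{Definitions and main results}
\label{sec:dr}

\subsection{Exponents of approximation}
Let $0<m<n$ and let $\uu\in\bR^n$ be non-zero. For a rational subspace $V$ of
$\bR^n$ of dimension $m$, let $\uX_V$ be the exterior product of a basis of
$V\cap\bZ^n$. We use Euclidean norms.

\begin{definition}
Consider the inequalities $\|\uX_V\|\le Q$ and
$\|\uu\wedge\uX_V\|\le Q^{-\omega}\|\uu\|$, in the unknown $V$. The exponent
$\homega_{m-1}(\uu)$ is the supremum of the $\omega\ge0$ for which they are
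solvable for all large $Q$, and $\omega_{m-1}(\uu)$ is the supremum of those for
which they are solvable for an unbounded set of $Q$. The \emph{spectrum}
$\cS_{m,n}\subseteq[0,\infty]^2$ is the set of values of
$(\homega_{m-1},\omega_{m-1})$ at the points with $\bQ$-linearly independent
coordinates.
\end{definition}

By \cite[Proposition~2.3]{RR2025}, which rests on \cite{PR2023}, one obtains the
same set if $\bQ\subset\bR$ is replaced by a number field and any of its
completions. So our results hold in that setting too.

\subsection{Main results}

\begin{theorem}
\label{thm:main}
For every sufficiently large $n$, the set $\cS_{n-3,n}\cap\bR^2$ is not
semialgebraic. More generally, it is not definable in any o-minimal expansion of
the real field.
\end{theorem}

Thus no finite system of inequalities describes it, even if exponentials and
logarithms are allowed. We deduce this from a statement that locates the
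obstruction. For $g>1$, put
\begin{align*}
 \Phi(g)&=\sup\{\alpha\in\bR\,;\,(\alpha,g\alpha)\in\cS_{n-3,n}\},\\
 \alpha_0(g)&=\sum_{i=0}^{n-4}g^i-g^{n-5}\big(1+(n-7)(2-g)\big)-\frac{g(4-g)}{2}.
\end{align*}
So $\Phi(g)$ is the optimal upper bound for $\homega_{n-4}$ when
$\omega_{n-4}/\homega_{n-4}=g$.

\begin{theorem}
\label{thm:steps}
For every sufficiently large $n$, there are a number $g_0$ with
$2-2^{7-n}\le g_0<2$, and a continuous increasing semialgebraic function $t(g)$
on a right neighbourhood of $g_0$, with $t(g_0)=0$, for which the following
holds. The function $G$ defined for small $t>0$ by
\[
 \Phi(g)=\alpha_0(g)+G(t(g))
\]
is real-valued, and there are arbitrarily small $t>0$ such that
\begin{equation}
\label{eq:steps}
 G(t)\ge t^{0.44n}\et G(t/4)\le 2^{-0.99n}G(t).
\end{equation}
\end{theorem}

The mechanism is as follows. Points of the spectrum come from sequences in
$\bR^n$ whose smallest coordinate must be renewed from time to time. One can
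exceed $\alpha_0(g)$ only by an amount proportional to the relative size of this
coordinate just before its renewal. For $g$ near $g_0$, the sequence has to pass
through a bottleneck of width about $t(g)$ between any two renewals. This takes a
number of stages of order $\log(1/t)$, during which the smallest coordinate
stands still. As this number is an integer, the gain changes in steps.

Section~\ref{sec:pgn} reduces the problem to sequences of triples, and
Section~\ref{sec:part} cuts these into short and long blocks. The inequalities
satisfied by each type of block are in Section~\ref{sec:type}. We bound $\Phi$
from below in Section~\ref{sec:cons} and from above in Section~\ref{sec:upper}.
The two theorems are proved in Section~\ref{sec:proof}.

\section{Link with parametric geometry of numbers}
\label{sec:pgn}

From now on, $n$ is large and
\[
 p=n-3,\qquad k=n-6,\qquad \cS=\cS_{n-3,n}.
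\]
Constants implied by $O(\cdot)$ are absolute, and $o(1)$ denotes a quantity
tending to $0$ as $n\to\infty$, uniformly in all other variables. We write
$z^\pm=\max\{\pm z,0\}$. A sequence $(v_i)_{i\in\bZ}$ of vectors is
\emph{self-similar} if $v_{i+s}=\rho v_i$ for all $i$, with fixed $s\ge1$ and
$\rho>1$.

\subsection{Main tool}

\begin{definition}
A \emph{chain} is a self-similar sequence of points
$\ua^{(i)}=(a^{(i)}_1,\dots,a^{(i)}_n)$, with consecutive terms distinct, such
that for each $i$:
\begin{itemize}
\item[(C1)] $0<a^{(i)}_1<a^{(i)}_2<a^{(i)}_3=a^{(i)}_4<a^{(i)}_5<\cdots<a^{(i)}_n$;
\item[(C2)] there are integers $1\le\kappa_i\le3<\kappa'_i\le n$ with
$a^{(i)}_j\le a^{(i+1)}_{j-1}$ for $\kappa_i<j\le\kappa'_i$, and
$a^{(i)}_j=a^{(i+1)}_j$ for $j<\kappa_i$ and for $j>\kappa'_i$.
\end{itemize}
Put $L_i=a^{(i)}_1+a^{(i)}_2+a^{(i)}_3$ and $U_i=a^{(i)}_4+\cdots+a^{(i)}_n$. The
\emph{value} of the chain is the point $(\min_i U_i/L_i,\ \max_i U_{i+1}/L_i)$.
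\end{definition}

All coordinates of a chain are non-decreasing in $i$. The next result is the only
Diophantine input that we need.

\begin{theorem}[{\cite[Theorems 2.9 and 6.1]{RR2025}}]
\label{thm:RR}
The set $\cS$ is the closure in $[0,\infty]^2$ of the set of values of chains. If
$(\alpha,\beta)\in\cS$, then $[p/3,\alpha]\times[\beta,\infty]\subseteq\cS$.
\end{theorem}

\subsection{Reduction to three coordinates}

\begin{definition}
Let $(\xi_i,b_i,c_i)_{i\in\bZ}$ be self-similar, with $0<\xi_i\le b_i\le c_i$ and
with each coordinate non-decreasing in $i$. Put $X_i=\xi_i+b_i$ and
$L_i=X_i+c_i$. An index $j$ is a \emph{turn} if $X_{j+1}\ne X_j$, and a
\emph{renewal} if $\xi_{j+1}\ne\xi_j$. The sequence is a \emph{base} if
$b_{j+1}\ge c_j$ at each turn and $\xi_{j+1}\ge b_j$ at each renewal.
\end{definition}

The first three coordinates of a chain form a base. By monotonicity, they still
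do after restriction to a non-empty periodic set of indices. Given a base and
numbers $g$ and $\alpha$, we put $d_s=gL_s-L_{s+1}$ and consider the inequalities
\[
 (W_N)\qquad
 \alpha\big(L_i+d_i^-+\cdots+d_{N-1}^-\big)\le c_i+\cdots+c_N,
 \qquad\text{where } i=N-p+1.
\]
We say that the base is \emph{admissible} for $(g,\alpha)$ if $(W_{j+1})$ and
$(W_{j+2})$ hold for each turn $j$. It then remains admissible when $\alpha$ is
decreased.

\begin{lemma}
\label{lem:nec}
If a chain has value $(\alpha,g\alpha)$ with $g\le2$ and
$\alpha\ge0.749\cdot2^p$, then there is a base which is admissible for
$(g,\alpha)$.
\end{lemma}

\begin{proof}
Put $c_i=a^{(i)}_3$ and $V_i=U_i/\alpha$, so that $c_i\le L_i\le V_i$ and
$V_{i+1}\le gL_i\le2V_i$. For $0\le r<p$, let $S_r(i)$ be the sum of the last $r$
coordinates of $\ua^{(i)}$. If $S_r(i+1)\ne S_r(i)$, then $\kappa'_i\ge n-r+1$.
Summing the inequalities (C2) for $5\le j\le n-r+1$, we then find
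\[
 S_r(i+1)\le S_{r-1}(i)+c_i+U_{i+1}-U_i.
\]
Given $N$, put $i_p=N$ and, for $r=p-1,\dots,1$, let $i_r$ be the largest
$i<i_{r+1}$ with $S_r(i+1)\ne S_r(i)$. We call these indices \emph{selected}.
Since $S_r(i_{r+1})=S_r(i_r+1)$ and $S_{p-1}(N)=U_N-c_N$, the above inequalities
add up to
\begin{equation}
\label{eq:sel}
 \alpha(\Gamma_0+\Gamma)\le c_{i_1}+\cdots+c_{i_p},
 \quad\text{where}\quad
 \Gamma_0=V_{i_1},\quad \Gamma=\sum_{r=1}^{p-1}(V_{i_{r+1}}-V_{i_r+1}).
\end{equation}
Put $\rho_r=V_{i_r+1}/V_{i_r}\le2$ and $\pi_r=\rho_1\cdots\rho_{r-1}$. Then
$V_{i_r}\le\pi_r\Gamma_0+2^{r-2}\Gamma$. So, if the right side of \eqref{eq:sel}
is at most $\sum_{r\in J}V_{i_r}$ for a set $J$, then
\begin{equation}
\label{eq:J}
 0\le0.249\,\Gamma/\Gamma_0\le2^{-p}\sum_{r\in J}\pi_r-0.749.
\end{equation}

Call $i$ \emph{large} if $V_{i+1}\ge1.3V_i$. With $J=\{1,\dots,p\}$, we get
$\Gamma\le1.01\Gamma_0$. We also find that $i_1,\dots,i_{p-2}$ are large, since
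otherwise $2^{-p}\sum\pi_r\le1/4+0.65\cdot3/4<0.749$. Moreover, $\Gamma_0+\Gamma$
is the sum of $V_{i+1}-V_i$ over the non-selected $i<N$, and it is at most
$pV_N/\alpha=o(V_N)$. Hence each large $i<N$ with $V_i\ge V_N/5$ is selected.
For consecutive large indices $i<i'$, take $N=i'+1$. Then $i_{p-1}=i'$, and no
index strictly between $i$ and $i'$ is selected. Thus
$V_{i'}\le1.005V_{i+1}\le2.01V_i$.

Consider the base obtained by restricting the chain to the large indices. Let
$j<j'<j''$ be consecutive large indices, where $j$ is a turn of this base, and
let $N\in\{j',j''\}$. Then $j$ and $j'$ are selected, and $j=i_{r_0}$ with
$r_0\ge p-3$. As $c_j+c_{j'}\le L_{j'}\le V_{j'}$, we may omit $r_0$ from $J$. If
$i_{p-1}$ were not large, then $\rho_{p-1}\le1.005$, and so
$2^{-p}\sum_J\pi_r\le1/2-1/16+1.005/4$, against \eqref{eq:J}. Thus all selected
indices are large. We claim that they are consecutive large indices.

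If $N=j'$, then $r_0=p-1$ and $\sum_J\pi_r\le2^{p-2}+\pi_p$. So \eqref{eq:J}
gives $\Gamma\le0.005\Gamma_0$, and $\rho_r\ge1.99$ for all $r<p$. A skipped
large index would contribute at least $0.3\Gamma_0$ to $\Gamma$, so the claim
holds. If it failed for $N=j''$, then one of the $p-1$ large indices preceding
$j'$, say $i$, would be skipped, with $i>i_1$. By the first case, this would give
$\Gamma\ge0.99V_i\ge0.99\cdot1.3\,\Gamma_0$, which is impossible.

Finally, $L_{i_1}\le\Gamma_0$ and
$(L_{i_{r+1}}-gL_{i_r})^+\le V_{i_{r+1}}-V_{i_r+1}$. So \eqref{eq:sel} yields the
required inequalities.
\end{proof}

\begin{lemma}
\label{lem:suf}
Let $g\le2$ and $\alpha\ge p$. If a base satisfies $1.9L_N\le L_{N+1}\le gL_N$ and
$(W_N)$ for all $N$, then $(\alpha,g\alpha)\in\cS$.
\end{lemma}

\begin{proof}
Put $U_i=\alpha L_i$. As $pc_i\le U_i\le c_i+\cdots+c_{i+p-1}$, there is a unique
$v_i\in[c_i,c_{i+p-1}]$ with $\sum_{r=0}^{p-1}\min\{c_{i+r},v_i\}=U_i$. From
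$L_N/3\le c_N\le L_N$, we get $c_{i+p-2}\ge v_i/6$, thus $v_i\le(6/7)U_i$. If
$v_{i+1}<v_i$, then $U_{i+1}\le U_i+v_i<1.9U_i$, which is false. So $(v_i)$ is
non-decreasing, and the points
\[
 \ua^{(i)}=\big(\xi_i,b_i,c_i,c_i,\min\{c_{i+1},v_i\},\dots,
 \min\{c_{i+p-1},v_i\}\big)
\]
satisfy (C2) with $\kappa'_i=n$, where $\kappa_i$ is $1$ at renewals, $2$ at the
other turns, and $3$ elsewhere. They satisfy (C1) with weak inequalities.

Let $s$ and $\rho$ be the period and the ratio of the base. Put
$c'_i=\rho^{i/s}$, put $b'_i=c'_j$ for the last turn $j<i$, and put $\xi'_i=b'_j$
for the last renewal $j<i$. The points
$(\xi'_i,b'_i,c'_i,c'_i,c'_{i+1},\dots,c'_{i+p-1})$ form a chain with the same
$s,\rho,\kappa_i,\kappa'_i$. Adding a positive multiple of it to $(\ua^{(i)})$
produces a chain. When this multiple tends to $0$, the value tends to a point
$(\alpha,\beta)$ with $\beta\le g\alpha$. We conclude by Theorem~\ref{thm:RR}.
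\end{proof}

\section{A partition}
\label{sec:part}

\subsection{The parameters}
Write $[r]=1+g+\cdots+g^{r-1}$, and define $\eta,q,\eps,\phi$ by
\[
 \eta=2-g,\qquad q=g^k,\qquad \eps=k\eta,\qquad \eta q=1+\phi\eps.
\]
On $0<\eta\le2^{1-k}$, the quantity $\phi=(q-1/\eta)/k$ increases with $\eta$ from
$-\infty$ to a large positive number. Let $I$ be the interval of those $g$ in
this range for which $|\phi-1.1|\le k^{-1/2}$. Our parameters are $g\in I$ and
$x\in[0,\eta^3]$. We put
\begin{equation}
\label{eq:Lambda}
 \Lambda=1+(k-1)\eta+\frac{1+\eta/2}{q}-x,
 \qquad
 \alpha=[p]-g^{k+1}\Lambda=\alpha_0(g)+g^{k+1}x.
\end{equation}
Note that $\eps^2=o(\eta)$ and $\eta=o(\eps)$. We also have
\[
 \eta=(1+o(1))2^{-k},\qquad \Lambda=1+\eps+O(\eps\eta),\qquad
 \alpha=(6+o(1))/\eta=(3/4+o(1))2^p.
\]

For $i\le t$, we have $L_t=g^{t-i}L_i-\sum_{s=i}^{t-1}g^{t-1-s}d_s$. Hence
$(W_N)$ is equivalent to
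\begin{equation}
\label{eq:W}
 \sum_{t=i}^NX_t+\sum_{s=i}^{N-1}\big([N-s]d_s+\alpha d_s^-\big)
 \le\Lambda g^{p-2}L_i\qquad(i=N-p+1).
\end{equation}
Fix a turn $j$ and put $\delta_r=g^{r-1}d_{j-r}$, so that
\begin{equation}
\label{eq:delta}
 \delta_1+\cdots+\delta_r=g^rL_{j-r}-L_j.
\end{equation}
Using this to eliminate $L_i$, the inequalities $(W_{j+1})$ and $(W_{j+2})$ become
\begin{gather}
\label{eq:W1}
 \sum_{t=j-k-1}^{j+1}X_t+P\le\Lambda L_j,\\
\label{eq:W2}
 \sum_{t=j-k}^{j+2}X_t+P'+\big((1+g)d_j+\alpha d_j^-\big)
 +\big(d_{j+1}+\alpha d_{j+1}^-\big)\le g\Lambda L_j,
\end{gather}
where
\begin{gather*}
 P=\sum_{r=1}^{k+1}\big(\theta_r\delta_r+\alpha d_{j-r}^-\big)
   +\big(d_j+\alpha d_j^-\big),
 \qquad
 P'=\sum_{r=1}^{k}\big(\theta'_r\delta_r+\alpha d_{j-r}^-\big),\\
 \theta_r=\frac{[r+1]}{g^{r-1}}-\Lambda=3-2^{1-r}+O(\eps),
 \qquad
 \theta'_r=\frac{[r+2]}{g^{r-1}}-g\Lambda=6-2^{1-r}+O(\eps).
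\end{gather*}
The numbers $\theta_r$ and $\theta'_r$ increase with $r$. In these sums,
$\theta_rg^{r-1}$ and $\theta'_rg^{r-1}$ are at most $(1/2+o(1))\alpha$. So the
$r$-th term of $P$ is at least $|\delta_r|$, the $r$-th term of $P'$ is at least
$4|\delta_r|$, the last term of $P$ is at least $|d_j|$, and
\begin{equation}
\label{eq:neg}
 P\ge(\alpha/4)\big(d_{j-k-1}^-+\cdots+d_j^-\big).
\end{equation}

Since $c_{j+1}\ge b_{j+1}\ge c_j$, we have
\begin{equation}
\label{eq:turn}
 X_{j+1}\ge L_j-X_j+\xi_{j+1}\et 2X_j\ge\eta L_j+d_j.
\end{equation}
If $j$ is a renewal, then also $\xi_{j+1}\ge b_j$, whence
\begin{equation}
\label{eq:ren}
 X_{j+1}\ge L_j-\xi_j\et X_j\ge\eta L_j-\xi_j+d_j.
\end{equation}

\subsection{Blocks}
Until the end of Section~\ref{sec:type}, we fix a base which is admissible for
$(g,\alpha)$. At each turn $j$, \eqref{eq:W1} and \eqref{eq:turn} give
\begin{equation}
\label{eq:small}
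 \sum_{t=j-k-1}^{j-1}X_t+\xi_{j+1}+P\le(\Lambda-1)L_j=(1+O(\eta))\eps L_j.
\end{equation}
In particular, by \eqref{eq:delta},
\begin{equation}
\label{eq:geom}
 L_t=(1+O(\eps))2^{t-j}L_j\qquad(j-k-1\le t\le j+1).
\end{equation}
So $j-2$ is not a turn, as $X_{j-1}\ge c_{j-2}\ge L_{j-2}/3$ would contradict
\eqref{eq:small}. Let $(j_\nu)_{\nu\in\bZ}$ list, in increasing order, the turns
$j$ for which $j-1$ is not a turn. Every other turn has the form $j_\nu+1$, and
$j_{\nu+1}\ge j_\nu+3$. Put
\[
 \ell_\nu=L_{j_\nu},\qquad Y_\nu=X_{j_\nu},\qquad Z_\nu=X_{j_\nu+1},\qquad
 \zeta_\nu=\xi_{j_\nu+1},
\]
and let $P_\nu,P'_\nu$ be the values of $P,P'$ at $j_\nu$. Then $X_t=Y_\nu$ for
$j_{\nu-1}+2\le t\le j_\nu$. We say that $\nu$ is \emph{short} if
$j_\nu-j_{\nu-1}=k$, and \emph{long} if $j_\nu-j_{\nu-1}=k+1$.

\begin{lemma}
\label{lem:blocks}
\leavevmode
\begin{itemize}
\item[(i)] Both $Z_\nu$ and $Y_{\nu+1}$ are $(1+O(\eps))\ell_\nu$.
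\item[(ii)] Each $\nu$ is short or long. If it is long, then
$\ell_\nu=(2+O(\eps))q\ell_{\nu-1}$. If it is short, then
$\ell_\nu=(1+O(\eta))q\ell_{\nu-1}$ and $\zeta_\nu+P_\nu=O(\eta)\ell_\nu$.
\item[(iii)] Each renewal is equal to $j_\nu$ for some short $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:small}, $Y_\nu=X_{j_\nu-1}=O(\eps)\ell_\nu$, so
$Y_{\nu+1}\ge Z_\nu\ge(1-O(\eps))\ell_\nu$. By \eqref{eq:W2},
$Z_\nu+Y_{\nu+1}\le g\Lambda\ell_\nu$. This proves (i).

Put $f=j_\nu-j_{\nu-1}\ge3$. If $f\le k+1$, then (i), \eqref{eq:small} and
\eqref{eq:geom} give $(f-1)2^{-f}\le(1+o(1))k2^{-k}$, so $f\ge k$. By
\eqref{eq:neg}, $d_{j_\nu}^-=O(\eps\eta)\ell_\nu$. So \eqref{eq:turn} and (i)
give $\ell_\nu\le(1+o(1))2^{k+1}\ell_{\nu-1}$. This excludes $f\ge k+2$, for
which \eqref{eq:geom} and $L_{j_\nu-k-1}\ge L_{j_{\nu-1}+1}$ would give
$\ell_\nu\ge(1-o(1))2^{k+2}\ell_{\nu-1}$. If $\nu$ is short, the sum in
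\eqref{eq:small} is at least $(k-1)(1-O(\eps))\eta\ell_\nu$, which bounds
$\zeta_\nu+P_\nu$ as stated. The estimates for $\ell_\nu$ follow from
\eqref{eq:delta}.

If $j_\nu+1$ were a renewal, \eqref{eq:ren} would give
$Y_{\nu+1}\ge(2/3)L_{j_\nu+1}$, against (i). Thus
$\xi_{j_\nu}=\zeta_{\nu-1}=O(\eps)\ell_{\nu-1}$ for all $\nu$. If $j_\nu$ is a
renewal, \eqref{eq:ren} now gives $Y_\nu\ge(1-o(1))\eta\ell_\nu$, so $\nu$ is
short.
\end{proof}

Finally, with $j=j_\nu$, we define the \emph{capacity}
\[
 C_\nu=(g\Lambda-1)\ell_\nu-\sum_{t=j-k}^{j-1}X_t-P'_\nu-(\alpha-6)d_j^-.
\]
Since $Y_\nu+Z_\nu\ge\ell_\nu$, inequality \eqref{eq:W2} implies that
\begin{equation}
\label{eq:cap}
 Y_{\nu+1}+2|d_{j_\nu}|\le C_\nu.
\end{equation}

\section{The two types of blocks}
\label{sec:type}

We attach to each type of block a linear form that satisfies a one-term recursive
inequality. The constants below are chosen to make this exact.

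\subsection{Constants}
For long blocks, define $A$, $M$ and $\gamma\in[1/2,2]$ by
\begin{equation}
\label{eq:gamma}
 A=g\Lambda-1+\theta'_1-\gamma,\qquad M=2A/\eta-k+1,\qquad
 M\gamma=g/2+\theta'_1gq.
\end{equation}
After multiplication by $\eta/2$, the last condition is a quadratic equation in
$\gamma$, which reads
$(\theta'_1+1+\tfrac32\eps-\gamma)\gamma=\theta'_1(1+\phi\eps)$ up to errors
$O(\eta)$ in its coefficients. It has exactly one root in $[1/2,2]$. This root is
simple, and
\[
 \gamma=1+\frac{10\phi-3}{8}\,\eps+O(\eta)=1+\eps+o(\eps).
\]

For short blocks, put $w=(\theta_2-\theta_1)/(\theta_{k+1}q)=O(\eta)$ and
\[
 B=\theta_2+(\Lambda-1)(1+wq)-w(k-1)=\theta_2+\eps+O(\eta),
 \qquad B'=k-2-w(k-3).
\]
Define $\chi$, $\mu$ and $y\in[\eta/2,2\eta]$ by $\chi=1-yB'/B$,
$\mu=y/B+(k-2)\chi$ and
\begin{equation}
\label{eq:y}
 \frac yB(1+\theta_2q)-\chi(g\Lambda-1)=-\frac{\chi+\mu(1-y)}{q}.
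\end{equation}
This is an equation of degree at most $2$ in $z=y/\eta$, which reads
$z(1+\phi\eps)-1-2\eps=-\eps$ up to errors $O(\eta)$ in its coefficients. Again
there is exactly one root in the given range, it is simple, and
$yq=1+\eps+O(\eta)$. In particular, $\chi=1+O(\eps)$. Finally, put
\begin{gather*}
 T=\frac{(g\Lambda-1)q-1-(k-2)(1-y)}{y},\qquad \lambda=\frac\mu T,\qquad
 \tau=\frac{2\gamma}{\eta},\qquad \sigma=\frac M\tau,\\
 h=g\Lambda-1-\gamma-\frac{\eta}{2M}-\frac{1+(k-2-1/M)(1-y)}{q}.
\end{gather*}
All these are analytic semialgebraic functions of $(g,x)$. They satisfy
\begin{equation}
\label{eq:sizes}
\begin{gathered}
 A=5+o(1),\quad M=\frac{10+o(1)}{\eta},\quad \sigma=5+o(1),\quad
 \mu=(1+o(1))k,\\
 T=(1+O(\eta))q^2,\quad \lambda=(1+o(1))k\eta^2,\quad
 h=\tfrac54(1.1-\phi)\eps+O(\eta).
\end{gathered}
\end{equation}
The number $h$ is the width of the bottleneck. The two linear forms are
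\[
 H_\nu=Z_\nu-(1-y)\ell_\nu\et E_\nu=C_\nu-\gamma\ell_\nu+e_\nu/M,
 \quad\text{where}\quad e_\nu=Y_\nu-\eta\ell_\nu/2.
\]
By Lemma~\ref{lem:blocks}, $e_\nu=O(\eta)\ell_\nu$. By \eqref{eq:turn},
\begin{equation}
\label{eq:He}
 H_\nu\ge y\ell_\nu-Y_\nu+\zeta_\nu\et 2e_\nu\ge d_{j_\nu}.
\end{equation}

\subsection{Short blocks}

\begin{lemma}
\label{lem:short}
Suppose that $\nu$ is short. Then:
\begin{itemize}
\item[(i)] $C_\nu\le yT\ell_{\nu-1}-(k-2)H_{\nu-1}=(1+\eps+O(\eta))\ell_\nu$;
\item[(ii)] $E_\nu\le hq\ell_{\nu-1}-(k-2-1/M)H_{\nu-1}$;
\item[(iii)] if $\nu-1$ and $\nu+1$ are also short, then
$H_\nu\ge\mu H_{\nu-2}+\zeta_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
The sum in the definition of $C_\nu$ is $Y_{\nu-1}+Z_{\nu-1}+(k-2)Y_\nu$. So,
by \eqref{eq:delta},
\begin{equation}
\label{eq:S}
 C_\nu\le(g\Lambda-1)\ell_\nu-\ell_{\nu-1}-(k-2)Y_\nu-4|\ell_\nu-q\ell_{\nu-1}|.
\end{equation}
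In this bound, and in the resulting bound for $E_\nu$, the last term allows us to
replace $\ell_\nu$ by $q\ell_{\nu-1}$. Using
$Y_\nu\ge Z_{\nu-1}=H_{\nu-1}+(1-y)\ell_{\nu-1}$, we obtain the inequalities (i)
and (ii). The estimate in (i) holds because $H_{\nu-1}=O(\eps)\ell_{\nu-1}$.

For (iii), put $\delta=d_{j_\nu-1}$. By \eqref{eq:delta},
\[
 P_\nu\ge\theta_2(q\ell_{\nu-1}-\ell_\nu)-(\theta_2-\theta_1)\delta
 \et
 P_{\nu+1}\ge|q\ell_\nu-\ell_{\nu+1}|+\theta_{k+1}q\delta.
\]
So \eqref{eq:small}, applied at $j_\nu$ and at $j_{\nu+1}$, together with
$Y_{\nu+1}\ge Z_\nu\ge\ell_\nu-Y_\nu$, yields
\begin{align}
\label{eq:first}
 Y_{\nu-1}+\ell_{\nu-1}+(k-2)Y_\nu+\theta_2(q\ell_{\nu-1}-\ell_\nu)
  -(\theta_2-\theta_1)\delta&\le(\Lambda-1)\ell_\nu,\\
\label{eq:second}
 (k-1)\ell_\nu-(k-3)Y_\nu+\theta_{k+1}q\delta&\le(\Lambda-1)q\ell_\nu.
\end{align}
Adding $w$ times the second inequality to the first one eliminates $\delta$ and
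gives $B\ell_\nu\ge(1+\theta_2q)\ell_{\nu-1}+Y_{\nu-1}+B'Y_\nu$. By \eqref{eq:He}
and \eqref{eq:cap}, we deduce that
\[
 H_\nu-\zeta_\nu\ge\frac yB\big((1+\theta_2q)\ell_{\nu-1}+Y_{\nu-1}\big)
 -\chi C_{\nu-1}.
\]
Now insert \eqref{eq:S} for the index $\nu-1$. The coefficient of $Y_{\nu-1}$
becomes $\mu$. That of $\ell_{\nu-1}$ is given by \eqref{eq:y} and is $O(\eps)$,
so we may again replace $\ell_{\nu-1}$ by $q\ell_{\nu-2}$. We are left with
$H_\nu-\zeta_\nu\ge\mu Y_{\nu-1}-\mu(1-y)\ell_{\nu-2}\ge\mu H_{\nu-2}$.
\end{proof}

\subsection{Long blocks}

\begin{lemma}
\label{lem:long}
Suppose that $\nu$ is long. Then:
\begin{itemize}
\item[(i)] $E_\nu\le ME_{\nu-1}$;
\item[(ii)] if $E_\nu\ge0$, then
$\ell_\nu-2e_\nu^+\ge\tau(\ell_{\nu-1}-2e_{\nu-1}^+)$;
\item[(iii)] if $\nu+1$ is short and $C_{\nu-1}\le(1+1.008\eps)\ell_{\nu-1}$, then
$C_\nu\le(1+0.995\eps)\ell_\nu$.
\end{itemize}
\end{lemma}

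\begin{proof}
Put $d=d_{j_\nu}$ and $d'=d_{j_{\nu-1}}$. At the turn $j_\nu$, we have
\[
 D_\nu:=\delta_1+\cdots+\delta_k=q(g\ell_{\nu-1}-d')-\ell_\nu
 \et P'_\nu\ge\theta'_1D_\nu.
\]
The sum in the definition of $C_\nu$ is $Z_{\nu-1}+(k-1)Y_\nu$, and
$Z_{\nu-1}\ge g\ell_{\nu-1}/2-e_{\nu-1}$. By \eqref{eq:gamma}, this gives
\begin{equation}
\label{eq:F}
 E_\nu\le F-(\alpha-6)d^--M\gamma\ell_{\nu-1}+e_{\nu-1}+\theta'_1qd',
\end{equation}
where $F=A\ell_\nu-(k-1)Y_\nu+e_\nu/M$ can be written in the two forms
\[
 F=MY_\nu-\Big(\frac{2A}{\eta}-\frac1M\Big)e_\nu
  =\frac{M\eta}{2}\,\ell_\nu-\Big(k-1-\frac1M\Big)e_\nu.
\]
By \eqref{eq:He}, $e_\nu^-\le d^-/2$. As $A/\eta<\alpha-6$, the first form gives
$F-(\alpha-6)d^-\le MY_\nu$, and (i) follows from \eqref{eq:cap} because
$\theta'_1q\le2M$. The second form gives
$F-(\alpha-6)d^-\le(M\eta/2)(\ell_\nu-2e_\nu^+)$. Since $d'\le2e_{\nu-1}$, the
last two terms of \eqref{eq:F} add up to at most $2M\gamma e_{\nu-1}^+$. This
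proves (ii).

For (iii), Lemma~\ref{lem:blocks} gives
\begin{equation}
\label{eq:Clong}
 C_\nu=\big(1+\tfrac32\eps+O(\eta)\big)\ell_\nu-P'_\nu-(\alpha-6)d^-.
\end{equation}
It also gives $q|d_{j_\nu-1}|\le P_{\nu+1}=O(\eta)q\ell_\nu$. So $\delta_1$ is
$O(\eta)\ell_\nu$, and $P'_\nu\ge\theta'_2D_\nu-O(\eta)\ell_\nu$. By
\eqref{eq:turn} and \eqref{eq:cap}, $\eta\ell_\nu\le2C_{\nu-1}-4|d'|+d^-$, whence
\[
 \eta D_\nu\ge g(1+\phi\eps)\ell_{\nu-1}-2C_{\nu-1}-d^-
 \ge(0.092-o(1))\eps\eta\ell_\nu-d^-.
\]
The conclusion follows, since $\theta'_2=5.5+o(1)$, $\theta'_2/\eta<\alpha-6$ and
$1.5-5.5\cdot0.092=0.994$.
\end{proof}

\section{Constructions}
\label{sec:cons}

We now build a base for which the recursive inequalities of
Section~\ref{sec:type} are almost equalities.

\begin{proposition}
\label{prop:lower}
Let $R,K\ge1$ be integers. Suppose that the constants attached to $(g,x)$ satisfy
\[
 h\ge k^2\eta^2\lambda^R,\qquad 0.029\,\eps\le h\sigma^K\le0.031\,\eps,\qquad
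 x\le\tfrac14\eta^4T^{-R}\tau^{-K}.
\]
Then $\Phi(g)\ge\alpha_0(g)+g^{k+1}x$.
\end{proposition}

\begin{proof}
Put $\nu_0=-1-2R$ and $\nu_1=K+2$. Choose integers $j_{\nu_0}<\cdots<j_{\nu_1}$ so
that $1,\dots,K+1$ are long and the other $\nu\in(\nu_0,\nu_1]$ are short. Put
$\xi=\eta-2x$ and $\ell_{\nu_0}=1$. We shall define $\ell_\nu,Y_\nu,Z_\nu$ with
\begin{equation}
\label{eq:ends}
\begin{aligned}
 &Y_\nu=(\eta-x)\ell_\nu,\quad Z_\nu=(1-x)\ell_\nu &&(\nu=\nu_0,\nu_1),\\
 &Z_\nu=\ell_\nu-Y_\nu+\xi &&(\nu_0\le\nu<\nu_1).
\end{aligned}
\end{equation}
They determine the $X_t$ as in Section~\ref{sec:part}. The $L_t$ are determined
by the $d_s$, which are $0$ unless stated otherwise. We put $\xi_t=\xi$ for
$j_{\nu_0}<t\le j_{\nu_1}$, and extend the triples $(\xi_t,X_t-\xi_t,L_t-X_t)$ by
self-similarity with ratio $\ell_{\nu_1}$. The quantities
$P_\nu,C_\nu,H_\nu,E_\nu$, etc.\ are given by the same formulas as before.

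\smallskip
\textbf{Step 1: the short blocks.}
For $\nu=\nu_0+2,\nu_0+4,\dots,-1$ in turn, put
\[
 \ell_{\nu-1}=q\ell_{\nu-2},\qquad Y_{\nu-1}=Z_{\nu-2},\qquad
 Y_\nu=C_{\nu-1}-\xi=yT\ell_{\nu-2}-(k-2)H_{\nu-2}-2\xi.
\]
Define $\ell_\nu$ and $\delta$ by requiring equality in \eqref{eq:first} and
\eqref{eq:second} after adding $2\xi$ and $k\xi$ to their respective left sides.
At $j_\nu$, take $\delta_1=\delta$ and $\delta_2=q\ell_{\nu-1}-\ell_\nu-\delta$.
The computation in the proof of Lemma~\ref{lem:short}(iii) now gives
\[
 H_\nu=\mu H_{\nu-2}+\Big(1+2\chi+\frac yB(2+wk)\Big)\xi
      =\mu H_{\nu-2}+(3+o(1))\xi.
\]
We have $H_{\nu_0}=y-x=(1+o(1))\eta$, and
$y\ell_\nu=H_\nu+Y_\nu-\xi=yT\ell_{\nu-2}+O(H_\nu)$. So, for $\nu=\nu_0+2i$ with
$0\le i\le R$,
\begin{equation}
\label{eq:step1}
 H_\nu=(1+o(1))\eta\mu^i\et\ell_\nu=(1+O(\lambda))T^i.
\end{equation}
For $i\ge1$, it follows that $\ell_\nu=(1+O(\eta))q\ell_{\nu-1}$ and
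$Y_\nu=(1+\eps+O(\eta))\ell_{\nu-1}$. The two equalities then show that
$\theta_1\delta_1+\theta_2\delta_2$ and $\theta_{k+1}\delta_1$ are both
$(1+o(1))\eta\ell_\nu$. Thus $\delta_1=(1/3+o(1))\eta\ell_\nu$ and
$\delta_2=(2/15+o(1))\eta\ell_\nu$ are positive.

Next put $\ell_0=q\ell_{-1}$ and $Y_0=Z_{-1}$. Then
$E_0=h\ell_0-(k-2-1/M)H_{-1}-\xi$. By hypothesis,
$h\ell_0\ge(1-o(1))k^2\eta\mu^R$. So \eqref{eq:step1} gives $E_0=(1+o(1))h\ell_0$
and $\xi=o(E_0)$.

\smallskip
\textbf{Step 2: the long blocks.}
For $\nu=1,\dots,K+1$, put
\[
 Y_\nu=C_{\nu-1}-\xi,\qquad \ell_\nu=(2Y_\nu-\xi)/\eta,\qquad
 D_\nu=gq\ell_{\nu-1}-\ell_\nu,
\]
so that $e_\nu=\xi/2$. At $j_\nu$, take $\delta_1=D_\nu$ if $\nu\le K$, and take
$\delta_2=D_\nu$ if $\nu=K+1$. We have
\[
 \ell_\nu=\tau\big(\ell_{\nu-1}+O(|E_{\nu-1}|+\eta|e_{\nu-1}|+\xi)\big),
 \qquad
 \eta D_\nu=g(1+\phi\eps)\ell_{\nu-1}-2C_{\nu-1}+3\xi.
\]
If $\nu\le K$ and $D_\nu\ge0$, then the two sides of \eqref{eq:F} differ by $\xi$,
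and so $E_\nu=M(E_{\nu-1}+O(\xi))$. As $h\sigma^K\le0.031\eps$, induction on $\nu$
and summation of geometric series give
\begin{align*}
 E_\nu&=(1+o(1))h\sigma^\nu\ell_\nu &&(0\le\nu\le K),\\
 \ell_\nu&=(1+O(\eps))\tau^\nu\ell_0,\qquad
 D_\nu=\big(0.1\eps-h\sigma^{\nu-1}+o(\eps)\big)\ell_\nu>0 &&(1\le\nu\le K+1).
\end{align*}
In particular, $Y_\nu/\ell_{\nu-1}$ lies between $1+0.9\eps$ and $1+1.1\eps$, and
$D_{K+1}\le(0.071+o(1))\eps\ell_{K+1}$. As in \eqref{eq:Clong}, we get
$C_{K+1}\ge(1+1.109\eps)\ell_{K+1}$.

Lastly, put $\ell_{\nu_1}=q\ell_{K+1}=(2+o(1))\eta^{-3}T^R\tau^K$. By
\eqref{eq:ends} and the hypothesis on $x$,
\begin{equation}
\label{eq:last}
 Y_{\nu_1}=(1+1.1\eps+o(\eps))\ell_{K+1}\le C_{K+1}-\xi\et \xi\ge x\ell_{\nu_1}.
\end{equation}

\smallskip
\textbf{Step 3: the sequence is a base.}
For $j=j_\nu$ with $\nu_0<\nu<\nu_1$, we have $b_{j+1}=c_j$ and
$c_{j+1}-c_j=2e_\nu-\xi\ge0$. For $j=j_{\nu_1}$, we have $b_{j+1}=c_{j+1}=c_j$ and
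$\xi_{j+1}-b_j=\xi-x\ell_{\nu_1}\ge0$. For $j=j_\nu+1$ with $\nu_0\le\nu<\nu_1$,
either $Y_{\nu+1}=Z_\nu$, or $Y_{\nu+1}\ge(1+0.9\eps)\ell_\nu$. In the latter
case, $b_{j+1}=Y_{\nu+1}-\xi$ lies between $c_j=(1+O(\eta))\ell_\nu$ and
$c_{j+1}=(3+o(1))\ell_\nu$. At all remaining steps, only the third coordinate
changes, and it increases. So we have a base, with $0\le d_s\le O(\eps)L_s$ for
all $s$.

\smallskip
\textbf{Step 4: the inequalities $(W_N)$.}
First let $N=j_\nu+1$, and use \eqref{eq:W1}. For $\nu=\nu_0+1$, its sides are
$q+k-1+o(1)$ and $q+k+o(1)$. For $\nu_0+2\le\nu\le0$, it is one of the
equalities imposed in Step~1. For long $\nu$, its left side is at most
$(1+\eps/2+o(\eps))\ell_\nu+\theta_2D_\nu\le(1+0.8\eps)\ell_\nu$. For $\nu=\nu_1$,
we have $P_\nu=0$, and by \eqref{eq:Lambda} the left side is
\[
 Y_{K+1}+\ell_{K+1}+\xi+(k-1)Y_{\nu_1}+Z_{\nu_1}
 =\Lambda\ell_{\nu_1}+\tfrac32\xi-(k-1)x\ell_{\nu_1}.
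\]
This is at most $\Lambda\ell_{\nu_1}$ if $x\ell_{\nu_1}\ge\xi/10$. To cover
smaller values of $x$ as well, we run the whole construction with $x$ replaced by
$x^*=\frac14\eta^4T^{-R}\tau^{-K}$ in \eqref{eq:ends} and in the definition of
$\xi$, while keeping $\Lambda$ and the other constants. Nothing above is
affected, we have $\xi=(2+o(1))x^*\ell_{\nu_1}$, and the last expression becomes
$(\Lambda+x-kx^*)\ell_{\nu_1}+\frac32\xi\le\Lambda\ell_{\nu_1}$.

Next let $N=j_\nu+2$ with $\nu_0\le\nu<\nu_1$. Then \eqref{eq:W2} reads
$Y_{\nu+1}\le C_\nu-\xi$. For odd $\nu<0$, this holds because
$C_\nu=(1+\eps+O(\eta))\ell_\nu$ and $Y_{\nu+1}=Z_\nu=(1+O(\eta))\ell_\nu$. For
$\nu=K+1$, it is \eqref{eq:last}. In the other cases, it is an equality.

Finally, let $j_\nu+3\le N\le j_{\nu+1}$ and put $f=N-j_\nu$. At most four of the
$d_s$ in \eqref{eq:W} are non-zero. So its left side is at most
$(f+o(2^f))\ell_\nu$, while its right side is $(1+o(1))2^{f-1}\ell_\nu$. It holds
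because $f\le(3/4)2^{f-1}$.

By Lemma~\ref{lem:suf}, we conclude that $(\alpha,g\alpha)\in\cS$.
\end{proof}

\section{An upper bound}
\label{sec:upper}

\begin{proposition}
\label{prop:upper}
Let $R,K\ge1$ be integers and let $g$ be an interior point of $I$. Suppose that
the constants attached to $(g,0)$ satisfy
\[
 h<k^3\eta^2\lambda^R\et h\sigma^K<0.0078\,\eps.
\]
Then $\Phi(g)\le\alpha_0(g)+g^{k+1}k^5\eta^5T^{-R}\tau^{-K}$.
\end{proposition}

\begin{proof}
The hypotheses are open conditions on $g$, and the bound is continuous in $g$. By
Theorem~\ref{thm:RR}, it is therefore enough to prove the bound for a number
$\alpha'>\alpha_0(g)$ such that $(\alpha',g\alpha')$ is the value of a chain. Put
\[
 x'=\min\{\eta^3,\ g^{-k-1}(\alpha'-\alpha_0(g))\}.
\]
We need to show that $x'\le k^5\eta^5T^{-R}\tau^{-K}$. Lemma~\ref{lem:nec}
provides a base which is admissible for both $x=0$ and $x=x'$. We take $x=0$
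until Step~4.

\smallskip
\textbf{Step 1: the approach to a renewal.}
Let $j_{\nu_0}<j_{\nu_1}$ be consecutive renewals, and put
$\xi=\zeta_{\nu_0}=\xi_{j_{\nu_1}}$. By Lemma~\ref{lem:blocks} and
\eqref{eq:neg}, the indices $\nu_0$ and $\nu_1$ are short, and both $\xi$ and
$d_{j_{\nu_1}}^-$ are $O(\eta)\ell_{\nu_1-1}$. So \eqref{eq:cap} and
\eqref{eq:ren} give
\[
 C_{\nu_1-1}\ge Y_{\nu_1}\ge(1+1.1\eps-o(\eps))\ell_{\nu_1-1}.
\]
Say that $\nu$ is \emph{high} if $C_\nu>(1+1.008\eps)\ell_\nu$. By
Lemma~\ref{lem:short}(i), a high index is long. We have just seen that $\nu_1-1$
is high, and Lemma~\ref{lem:long}(iii) then shows that $\nu_1-2$ is high too.
The same argument shows that $\nu_0-1$ is long and that
$\xi_{j_{\nu_0}}=O(\eta^2)\ell_{\nu_0}$.

\smallskip
\textbf{Step 2: the long blocks.}
Let $K'$ be the first high index after $\nu_0$. We shift the numbering so that
the last short index before $K'$ is $0$. Then $\nu_0\le0<K'\le\nu_1-2$, and
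$E_{K'}\ge(0.008-o(1))\eps\ell_{K'}$. By Lemma~\ref{lem:long}(i), the numbers
$E_0,\dots,E_{K'}$ are positive. Parts (i) and (ii) of that lemma give
\begin{equation}
\label{eq:fwd}
 \ell_{K'}\ge(1-o(1))\tau^{K'}\ell_0
 \et
 E_0\ge(0.008-o(1))\eps\sigma^{-K'}\ell_0.
\end{equation}

\smallskip
\textbf{Step 3: the short blocks.}
Let $\nu_*=-1-2R'$, where $R'\ge0$ is minimal such that $\nu_*$ or $\nu_*-1$ is
long. All indices in $(\nu_*,0]$ are short, so $\nu_*\ge\nu_0-1$. We claim that
\begin{equation}
\label{eq:start}
 H_{\nu_*}\ge\eta^2\ell_{\nu_*}.
\end{equation}
If $\nu_*$ is long, this follows from \eqref{eq:He}, as
$Y_{\nu_*}=(1/2+o(1))\eta\ell_{\nu_*}$. If $\nu_*=\nu_0$, then \eqref{eq:ren}
gives $H_{\nu_*}\ge(y-O(\eta^2))\ell_{\nu_*}$. In the remaining case, $\nu_*$ is
short, $\nu_*-1$ is long, and $\nu_0\le\nu_*-2<K'$. So $\nu_*-2$ is not high, and
Lemma~\ref{lem:long}(iii) gives $Y_{\nu_*}\le(1+0.995\eps)\ell_{\nu_*-1}$. As
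$y\ell_{\nu_*}=(1+\eps+O(\eta))\ell_{\nu_*-1}$, we get
$H_{\nu_*}\ge0.004\eps\ell_{\nu_*-1}$. This proves \eqref{eq:start}.

For odd $\nu$ with $\nu_*<\nu\le-1$, we have $\zeta_\nu=\xi$. So
Lemma~\ref{lem:short}(iii) gives
\begin{equation}
\label{eq:back}
 H_\nu\ge\mu H_{\nu-2}+\xi,
\end{equation}
and all these $H_\nu$ are positive. By \eqref{eq:He}, \eqref{eq:cap} and
Lemma~\ref{lem:short}(i), we also have $y\ell_\nu\le H_\nu+yT\ell_{\nu-2}$. Hence
$\ell_\nu/H_\nu\le1/y+\lambda^{-1}\ell_{\nu-2}/H_{\nu-2}$, and \eqref{eq:start}
yields
\[
 \ell_{-1}/H_{-1}\le2\eta^{-2}\lambda^{-R'}.
\]

Now Lemma~\ref{lem:short}(ii) gives $E_0+(k-3)H_{-1}\le hq\ell_{-1}$, where both
terms on the left are positive. For the first term, \eqref{eq:fwd} shows that
$h\sigma^{K'}\ge(0.008-o(1))\eps$. Thus $K'\ge K+1$. For the second one, we get
$H_{-1}\le2k^2\eta\lambda^R\ell_{-1}$. Thus
$\lambda^{R'}\le4k^2\eta^{-1}\lambda^R<\lambda^{R-1}$, and so $R'\ge R\ge1$. By
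\eqref{eq:back}, it follows that
\[
 \xi\le\mu^{1-R}H_{-1}=O(k^3)\,\eta T^{-R}\ell_{-1}.
\]
Since $\nu_1\ge K'+2$, Lemma~\ref{lem:blocks} and \eqref{eq:fwd} give
$\ell_{\nu_1}\ge(1-o(1))\eta^{-3}\tau^{K+1}\ell_{-1}$. Therefore
\begin{equation}
\label{eq:xi}
 \xi/\ell_{\nu_1}=O(k^3)\,\eta^5T^{-R}\tau^{-K}.
\end{equation}

\smallskip
\textbf{Step 4: the gain at the renewal.}
Apply \eqref{eq:W1} at $j=j_\nu$ with $\nu=\nu_1$, this time for $x=x'$. Put
$\Delta=d_{j-k-1}^-+\cdots+d_j^-$. By \eqref{eq:turn} and \eqref{eq:ren}, the sum
of the $X_t$ is
\[
 2Y_{\nu-1}+Z_{\nu-1}+(k-1)Y_\nu+Z_\nu
 \ge(1+\eta/2)\ell_{\nu-1}+(1+(k-1)\eta)\ell_\nu-k\xi-k\Delta.
\]
By \eqref{eq:delta}, $\ell_{\nu-1}\ge\ell_\nu/q-\Delta$. By \eqref{eq:neg}, the
term $P$ absorbs the multiples of $\Delta$. Comparing with \eqref{eq:Lambda}, we
obtain $x'\ell_\nu\le k\xi$, and \eqref{eq:xi} completes the proof.
\end{proof}

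\section{Proof of Theorems \ref{thm:main} and \ref{thm:steps}}
\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:steps}}]
Let $t(g)$ be the value of $h$ at $(g,0)$. By \eqref{eq:sizes}, this analytic
semialgebraic function is negative at the left end of $I$ and positive at the
right end. Let $g_0$ be its largest zero. To the right of $g_0$, it is asymptotic
to a positive multiple of a power of $g-g_0$, and it has an increasing local
inverse $g(t)$. For small $t>0$, the number $G(t)$ is not $+\infty$, by
Proposition~\ref{prop:upper} with $R=K=1$. It is not $-\infty$, because the chain
$g^i(1,g,g^2,g^2,g^3,\dots,g^{n-2})$ has a value of the form $(\alpha,g\alpha)$.

Fix $n$, and evaluate the constants at $(g_0,0)$. Since $4<\sigma<6$, for each
large $R$ we can choose $K$ so that
\[
 t_R:=0.03\,\eps\sigma^{-K}\in[2k^2\eta^2\lambda^R,\ 12k^2\eta^2\lambda^R].
\]
Put $x_R=\frac15\eta^4T^{-R}\tau^{-K}$. As $R\to\infty$, the ratio $K/R$ has a
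positive limit, and the points $(g(t_R),x_R)$ and $(g(t_R/4),0)$ tend to $(g_0,0)$
exponentially fast. Hence the values of $\lambda^R$, $T^R$, $\sigma^K$ and
$\tau^K$ at these points are asymptotic to their values at $(g_0,0)$. Moreover,
$x_R/t_R\to0$, so the value of $h$ at the first point is asymptotic to $t_R$.

For large $R$, Proposition~\ref{prop:lower} thus applies at the first point. As
$0.03/4<0.0078$, Proposition~\ref{prop:upper} applies at the second one. They give
\[
 G(t_R)\ge g_0^{k+1}x_R\et G(t_R/4)\le6k^5\eta\,g_0^{k+1}x_R.
\]
Finally, for large $n$, we have $6k^5\eta\le2^{-0.99n}$ and
\[
 \lim_{R\to\infty}\frac{\log x_R}{\log t_R}
 =\frac{\log T}{\log(1/\lambda)}+\frac{\log\tau}{\log\sigma}
 =\Big(\frac{\log2}{\log5}+o(1)\Big)n<0.44n.
\]
So \eqref{eq:steps} holds at $t=t_R$ for all large $R$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose that $\cS\cap\bR^2$ is definable in an o-minimal expansion of the real
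field, as it would be if it were semialgebraic. Then $G$ is definable. We use
the fact that a definable function of one variable is monotone and continuously
differentiable on some interval $(0,t_0)$; see \cite[Chapters 3 and 7]{vdD1998}.
By \eqref{eq:steps}, $G$ is positive near $0$. The definable function
$tG'(t)/G(t)$ has a limit $\vartheta\in[-\infty,\infty]$ as $t\to0^+$, and
$\log G(t)/\log t\to\vartheta$ by l'H\^opital's rule. The first inequality in
\eqref{eq:steps} gives $\vartheta\le0.44n$. Integrating $G'/G$ over $[t/4,t]$, we
obtain $G(t)\le2^{0.9n}G(t/4)$ for all small $t$. This contradicts the second
inequality in \eqref{eq:steps}.
\end{proof}

\section{Final remarks}
\label{sec:fin}

For large $n$, no non-zero polynomial vanishes on the whole boundary of
$\cS\cap\bR^2$. Indeed, by the second part of Theorem~\ref{thm:RR}, within the
half-plane $\alpha>p/3$ the set $\cS$ is the closure of its interior. If its
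boundary lay on an algebraic curve, it would coincide there with the closure of a
union of components of the complement of that curve. Then $G$ would be
semialgebraic, which we have excluded.

In the notation of \cite{RR2020}, let $F(x_1,\dots,x_n)=x_1+x_2+x_3$. The spectrum
attached to the linear map $(F,-F)$ is the image of $\cS_{n-3,n}$ under
$(\alpha,\beta)\mapsto(1/(1+\beta),-1/(1+\alpha))$. It is therefore not
semialgebraic for large $n$. This answers, in those dimensions, the question on
semialgebraicity that ends the introduction of \cite{RR2020}.

All our estimates are effective, but we have not computed the least dimension to
which they apply, and they say nothing about small dimensions such as $n=5$. The
argument is also specific to codimension three. We do not determine all pairs
$(m,n)$ for which $\cS_{m,n}$ is semialgebraic.

\end{document}
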